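\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\height}{\mathrm{ht}}
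\newcommand{\define}[1]{\textsf{#1}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of Laga's bound for the average size of the $2$-Selmer group
of plane quartics with a hyperflex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laga's theorem that the Jacobians of plane quartics over $\Q$ with a marked hyperflex, ordered by height, have $2$-Selmer groups of average size at most $3$.
Like Laga, we count orbits in a representation of $\PSp_8$ coming from $E_6$.
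There are two simplifications.
We obtain rational and integral orbits from a single torsor, the trace along a divisor of the torsor that Thorne attached to points of the curve. This needs no theta groups, compactified Jacobians or N\'eron models.
We then cut off the cusp using the fact that a regular semisimple element commutes with no nonzero nilpotent element, in place of a subdivision into $68$ cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Bhargava and Shankar \cite{BS} proved that the $2$-Selmer group of an elliptic curve over $\Q$ has three elements on average, and Bhargava and Gross \cite{BG} extended their method to odd hyperelliptic curves.
Thorne \cite{Th13} placed the representations used in these works in a series indexed by the simply laced Dynkin diagrams, and in type $E_6$ he bounded the average size of the $2$-Selmer \emph{set} of the corresponding curves \cite{Th15}.
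Laga \cite{La20} obtained the bound $3$ for the whole $2$-Selmer group in type $E_6$. He later gave a second proof \cite{La22}, which covers all the types.
The purpose of this paper is to prove the $E_6$ theorem with much less machinery.

\subsection{Statement of results}

For $b=(p_2,p_5,p_6,p_8,p_9,p_{12})$, let $C_b^\circ$ be the affine curve
\begin{equation}\label{eq:curve}
y^3=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12}.
\end{equation}
Its closure $C_b\subset\mathbb{P}^2$ has one further point $P_\infty$, which is a smooth point and a hyperflex.
If $C_b$ is smooth, $J_b$ denotes its Jacobian.
Let $\sE$ be the set of $b\in\Z^6$ with $C_b$ smooth, and put $\height(b)=\max_i|p_i|^{72/i}$.
Let $\sE_{\min}$ consist of those $b\in\sE$ for which no prime $q$ satisfies $q^i\mid p_i$ for all $i$, and for which
\begin{equation}\label{eq:sign}
p_5>0,\qquad\text{or}\qquad p_5=0\text{ and }p_9\geq0.
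\end{equation}
The set $\sE_{\min}$ parametrizes the isomorphism classes of smooth plane quartics over $\Q$ with a marked rational hyperflex.
We prove the following, which is the main theorem of \cite{La20}.

\begin{theorem}[Laga]\label{thm:main}
Let $\cF$ be either $\sE_{\min}$ or a nonempty subset of $\sE$ defined by finitely many congruence conditions. Then
\[
\limsup_{a\to\infty}\frac{\sum_{b\in\cF,\ \height(b)<a}\#\Sel_2J_b}{\#\{b\in\cF\mid\height(b)<a\}}\leq3.
\]
\end{theorem}

For the consequences for ranks and rational points we refer to \cite{La20}.

\subsection{Methods}

We start from the same input as \cite{La20,La22}, namely the results of \cite{Th13} recalled in \S\ref{sec:setup}.
They provide a representation $V$ of $G=\PSp_8$ with invariants $b$ and stabilizers $J_b[2]$, and an embedding $C_b^\circ\subset V$ compatible with $2$-descent.
Three steps remain: $(1)$ attach orbits to all points of $J_b$, and not only to points of the curve; $(2)$ show that these orbits are integral; $(3)$ count them.
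We carry out all three, and use no result of \cite{La20,La22,Th15}.

For Step $(1)$, the proof in \cite{La20} identifies a subgroup of a Mumford theta group with a centralizer in $\Sp_8$.
The proof in \cite{La22} uses a cell decomposition of the compactified Jacobian and results on the Grothendieck--Serre conjecture.
For Step $(2)$, both proofs analyse square-free discriminants by means of N\'eron models, and reduce to that case by applying Bertini theorems to the compactified Jacobian.

We work with divisors instead of divisor classes.
Each smooth point of $C_b^\circ$ defines a torsor under the stabilizer of the Kostant section, even if the curve is singular elsewhere.
This stabilizer is commutative, so we can add the torsors over the points of a divisor.
Pairs consisting of a curve and an effective divisor of degree at most $3$ form an affine bundle over a Hilbert scheme of the plane, and the sum is defined away from codimension two.
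Steps $(1)$ and $(2)$ then follow from two standard purity theorems.
We never have to describe the stabilizer at a singular curve, or to use Vinberg theory in positive characteristic.
The idea of studying one $G$-torsor over a rational parameter space is taken from \cite{La22}. The idea of proving integrality by extending a torsor over a regular surface is due to Romano and Thorne \cite{RT21}.

For Step $(3)$, both earlier proofs quote the estimate for the cusp in \cite{Th15}, which divides the cusp into $68$ pieces.
A conceptual replacement for such calculations is asked for in the introductions of \cite{RT18} and \cite{La22}.
We observe that the required inequality between the weights of $V$ and the roots of $G$ follows from the injectivity of $\ad v$ on subspaces of nilpotent elements (Lemma \ref{lem:weights}).
That argument applies to any stable involution. We treat the case of equality only for $E_6$, by comparing the four largest weights.
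The rest is the averaging method of \cite{BS}, written adelically as in \cite{Po} and arranged as a dominated convergence argument in the manner of Weil \cite{We}.
Since we want only an upper bound, we need neither count reducible vectors nor decide which integral orbits are soluble at large primes.

\subsection{Organization}

Section \ref{sec:setup} states the facts about $(G,V)$ that we use.
Steps $(1)$, $(2)$ and $(3)$ occupy \S\ref{sec:orbits}, \S\ref{sec:integral} and \S\ref{sec:counting} respectively.
Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

\subsection{Notation and conventions}

The letter $k$ denotes a field of characteristic zero.
Torsors and cohomology are \'etale, and $\Br(X)=\HH^2(X,\mathbb{G}_m)$.
We write $\delta\colon J_b(k)\to\HH^1(k,J_b[2])$ for the Kummer map.
Places of $\Q$ are written $p\leq\infty$, and $\bA$ is the ring of adeles.
For $t\in\R$ we put $t^+=\max(t,0)$.

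\section{Setup}\label{sec:setup}

\subsection{Definition of the representation}

Let $H$ be the split adjoint group of type $E_6$ over $\Q$, with Lie algebra $\lieh$.
Fix a pinning, with maximal torus $T$ and simple root vectors $X_\alpha$.
Let $\zeta$ be the nontrivial pinned automorphism, let $\check\rho$ be the cocharacter that pairs to $1$ with every simple root, and put $\theta=\zeta\circ\Ad\check\rho(-1)$.
Write $\lieh=\lieg\oplus V$ for the decomposition into the $(+1)$- and $(-1)$-eigenspaces of $\theta$.
The group $G=H^\theta$ is isomorphic to the split group $\PSp_8$, and $\dim V=42$.

Put $B=\Spec\Q[V]^G$, and let $\pi\colon V\to B$ be the quotient map, with fibres $V_b$.
We call $v\in V$ regular or semisimple if it is so in $\lieh$.
The discriminant of $\lieh$ restricts to a function $\Delta\in\Q[B]$, and $v$ is regular semisimple exactly when $\Delta(v)\neq0$.
A superscript $\rs$ denotes the locus $\Delta\neq0$.
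A \define{Cartan subspace} is a Cartan subalgebra of $\lieh$ contained in $V$.
The next proposition is due to Kostant--Rallis \cite{KR} and Vinberg; see \cite[\S2]{Th13}.

\begin{proposition}\label{prop:vinberg}
Restriction gives an isomorphism $\Q[\lieh]^H\simeq\Q[V]^G$. Over an algebraically closed field $k$:
\begin{enumerate}
\item If $v\in V^{\rs}$, then $\liec=\liez_{\lieh}(v)$ is a Cartan subspace, and $Z_G(v)$ is the $2$-torsion of the torus $Z_H(\liec)$.
\item All Cartan subspaces $\liec$ are $G$-conjugate. The group $N_G(\liec)$ surjects onto the Weyl group of $(\lieh,\liec)$, and $\liec\to B$ is finite.
\end{enumerate}
\end{proposition}

We will need the weights of the split maximal torus $S=T^\theta$ of $G$.
The roots of $H$ restrict to a root system of type $F_4$, and the simple roots restrict to a basis $\beta_1,\dots,\beta_4$ of $X^*(S)$.
Choose coordinates $s=(s_1,\dots,s_4)$ on $\liea=X_*(S)\otimes\R$ such that
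\[
\beta_1=-s_1+s_2+s_3+s_4,\quad \beta_2=s_1-s_2-s_3+s_4,\quad\beta_3=s_3-s_4,\quad\beta_4=s_2-s_3.
\]
Then $\check\rho=(5,3,2,1)$.
A short root of $F_4$ comes from two root spaces exchanged by $\theta$, so it occurs once in $\lieg$ and once in $V$.
A long root comes from one root space, on which $\zeta$ is trivial, so it occurs in $\lieg$ or $V$ according as its value on $\check\rho$ is even or odd.
The nonzero weights therefore have multiplicity one, and they are
\begin{equation}\label{eq:weights}
\lieg:\ \ \pm s_i\pm s_j\ (i<j),\ \ \pm2s_i;\qquad\quad V:\ \ \pm s_i\pm s_j\ (i<j),\ \ \pm s_1\pm s_2\pm s_3\pm s_4.
\end{equation}
For $v\in V$, let $\supp v$ be the set of weights at which $v$ has a nonzero component.

\begin{lemma}\label{lem:stable}
If $v\in V^{\rs}(k)$ and $s\in\liea$ satisfy $a(s)\leq0$ for all $a\in\supp v$, then $s=0$.
\end{lemma}
\begin{proof}
These inequalities define a rational cone, so we may assume that $s$ is a cocharacter.
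The vector $\lim_{t\to\infty}s(t)v$ exists, is fixed by $s$, and has the same discriminant as $v$.
Its stabilizer is thus finite, so $s=0$.
\end{proof}

\subsection{The distinguished orbit}

Put $E=\sum X_\alpha$ and let $(E,2\check\rho,F)$ be the principal $\mathfrak{sl}_2$-triple. Both $E$ and $F$ lie in $V$.
Let $\mathfrak b^-\subset\lieh$ be the negative Borel subalgebra and $N^-\subset H$ the corresponding unipotent group.

\begin{proposition}\label{prop:kostant}
\begin{enumerate}
\item The action map $N^-\times(E+\liez_{\lieh}(F))\to E+\mathfrak b^-$ is an isomorphism.
\item The map $\pi$ restricts to an isomorphism $(E+\liez_{\lieh}(F))\cap V\to B$. We denote its inverse by $\sigma$.
\item The map $\mu\colon G\times B\to V$, $(g,b)\mapsto g\sigma(b)$, is \'etale. Its image is the set of regular elements, and contains every point at which $d\pi$ is surjective.
\end{enumerate}
\end{proposition}
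\begin{proof}
Part 1 is \cite[Theorem 1.2]{Ko78}.
For Part 2 and the fact that $\mu$ is \'etale, see \cite[Proposition 3.4 and Lemma 3.5]{Th13}.
By \cite{KR}, the regular elements in a geometric fibre of $\pi$ form one orbit under $H^\theta=G$, and $\sigma(b)$ is one of them.
Finally, if $d\pi$ is surjective at $v$, then the basic invariants of $\lieh$ have independent differentials at $v$, so $v$ is regular by \cite[Theorem 9]{Ko63}.
\end{proof}

Let $Z=\{(g,b)\mid g\sigma(b)=\sigma(b)\}$.
The group scheme $Z\to B$ is \'etale, being the pullback of $\mu$ along $\sigma$.
It is commutative, because it is flat and separated with commutative generic fibre.
The map $\mu$ is a $Z$-torsor over its image.

For $b\in B^{\rs}(k)$ and $v\in V_b(k)$, let $\cl(v)\in\HH^1(k,Z_b)$ be the class of the torsor $\mu^{-1}(v)$.
By the usual exact sequence for a homogeneous space \cite[I.5.4]{SeGC}, this induces a bijection
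\begin{equation}\label{eq:AIT}
\cl\colon G(k)\backslash V_b(k)\xrightarrow{\ \sim\ }\ker\bigl(\HH^1(k,Z_b)\to\HH^1(k,G)\bigr).
\end{equation}
Since $Z_b$ is commutative, $Z_G(v)$ is canonically isomorphic to $Z_b$.
We call $v\in V(\Q)$ \define{irreducible} if $\Delta(v)\neq0$ and $\cl(v)\neq0$, and write $V(\Q)^{\irr}$ for the set of such vectors.
The following is the only criterion for reducibility that we need. Criteria of this kind are also used in \cite{Th15,RT18}.

\begin{lemma}\label{lem:reducible}
If $v\in V^{\rs}(\Q)$ and $a(\check\rho)\leq1$ for all $a\in\supp v$, then $\cl(v)=0$.
\end{lemma}
\begin{proof}
We have $v\in\sum c_\alpha X_\alpha+\mathfrak b^-$ with $c_\alpha=c_{\zeta\alpha}$.
Lemma \ref{lem:stable}, applied to the basis of $\liea$ dual to the $\beta_i$, shows that no $c_\alpha$ vanishes.
After acting by $S(\Q)$ we may assume that $v\in E+\mathfrak b^-$.
Then $v=nw$ for unique $n\in N^-(\Q)$ and $w\in E+\liez_{\lieh}(F)$.
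Applying $-\theta$ and using uniqueness gives $n\in G(\Q)$ and $w\in V$. Hence $w=\sigma(\pi(v))$.
\end{proof}

\subsection{A family of curves}

The link with the curves \eqref{eq:curve} is the case $E_6$ of \cite[Theorem 3.8, Corollaries 3.16 and 4.12, Theorem 4.15]{Th13}.

\begin{theorem}[Thorne]\label{thm:thorne}
The ring $\Q[B]$ is a polynomial ring in homogeneous elements $p_i$ of degrees $i=2,5,6,8,9,12$, which can be chosen so that the family $C^\circ\to B$ given by \eqref{eq:curve} has the following properties.
\begin{enumerate}
\item The curve $C_b$ is smooth if and only if $\Delta(b)\neq0$.
\item There is an isomorphism $Z|_{B^{\rs}}\simeq J[2]$, where $J\to B^{\rs}$ is the relative Jacobian.
\item There is a $B$-morphism $\iota\colon C^\circ\to V$ such that, under this isomorphism, $\cl(\iota(P))=\delta([P-P_\infty])$ for every $k$, every $b\in B^{\rs}(k)$ and every $P\in C_b^\circ(k)$.
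\end{enumerate}
\end{theorem}

From now on we identify $B$ with $\A^6$ and $Z|_{B^{\rs}}$ with $J[2]$.
We call $v\in V^{\rs}(k)$ \define{soluble} if $\cl(v)\in\delta(J_{\pi(v)}(k))$.

\section{Orbit parametrization}\label{sec:orbits}

In this section we extend Part 3 of Theorem \ref{thm:thorne} from points to divisors. Until \S\ref{subsec:selmer} we fix $d\in\{1,2,3\}$.

\subsection{Curves with a divisor}

Let $\Hilb^d$ be the Hilbert scheme of subschemes $D\subset\A^2$ of length $d$, over $\Z[1/6]$.
It is smooth, with geometrically irreducible fibres of dimension $2d$ \cite[\S2]{Fo}.
Let $M_d$ be the scheme of pairs $(D,f)$, where $D\in\Hilb^d$ and $f$ is a polynomial that vanishes on $D$ and has the form
\[
f=y^3-x^4-cx^2y-q(x,y),\qquad\deg q\leq2.
\]
Since $d\leq3$, the polynomials of degree at most $2$ span $\cO_D$.
So $M_d\to\Hilb^d$ is a bundle of affine spaces, and $M_d$ is also smooth with geometrically irreducible fibres.

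The ideals $(u(x),y-r(x))$, with $u$ monic of degree $d$ and $\deg r<d$, form an open subscheme $\A^{2d}\subset\Hilb^d$.
Over it, the condition $f|_D=0$ expresses the coefficients of $1,\dots,x^{d-1}$ in $q$ as polynomials in the remaining data.
Thus $M_d$ has a dense open subscheme isomorphic to an affine space.

A unique translation of $y$ removes the term in $y^2$ from $f$, and this puts $f=0$ in the form \eqref{eq:curve}.
We obtain a morphism $b\colon M_{d,\Q}\to B$, and a $B$-morphism $\mathcal D\to C^\circ$ from the universal subscheme $\mathcal D\to M_{d,\Q}$.
Let $U_d\subset M_{d,\Q}$ be the open set where the curve $f=0$ is smooth at every point of $D$. It contains the preimage of $B^{\rs}$.

\begin{lemma}\label{lem:codim}
The complement of $U_d$ in $M_{d,\Q}$ has codimension at least $2$.
\end{lemma}
\begin{proof}
We work over $\overline\Q$. For $P\in D$, let $e$ be the rank of the map $q\mapsto dq(P)$ on the space of polynomials of degree at most $2$ that vanish on $D$.
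In the fibre of $M_d$ over $D$, the curves singular at $P$ form a subset of codimension at least $e$.
It suffices to show that $e=2$ for general $D$, and that $e\geq1$ for $D$ outside a subset of codimension $2$.

For general $D$, some line contains $D\setminus\{P\}$ and misses $P$. Multiplying its equation by those of the lines through $P$ gives $e=2$.
If $D$ lies on a line, then $e\geq1$.
If $D$ lies on no line and is not supported at $P$ alone, then its component at $P$ lies on a line, and the rest of $D$ lies on a line missing $P$. The product of the two equations gives $e\geq1$.
The remaining $D$ have length $3$ and are supported at one point. They form a subset of dimension at most $4$ in the sixfold $\Hilb^3$.
\end{proof}

\subsection{The trace torsor}

For a finite locally free morphism $h\colon Y\to X$ and an abelian \'etale sheaf $\mathcal A$ on $X$, there is a trace map $h_*h^*\mathcal A\to\mathcal A$.
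It commutes with base change, and on geometric stalks it is the sum over the fibre counted with multiplicity \cite[XVII, 6.2.3]{SGA4}.
As $h_*$ is exact, it induces a map $\HH^1(Y,h^*\mathcal A)\to\HH^1(X,\mathcal A)$.

If $C^\circ\to B$ is smooth at $P$, then $d\pi$ is surjective at $\iota(P)$.
By Proposition \ref{prop:kostant}, the composite $\mathcal D|_{U_d}\to C^\circ\to V$ therefore lands in the image of $\mu$.
Pulling back $\mu$ gives a $Z$-torsor on $\mathcal D|_{U_d}$.
Let $\cT$ be a $Z$-torsor on $U_d$ representing its trace, and define
\[
\cP=\cT\times^ZG,\qquad\nu\colon\cP\to V,\quad[t,g]\mapsto g^{-1}\sigma(b).
\]
Then $\cP$ is a right $G$-torsor on $U_d$. The map $\nu$ is \define{equivariant}, meaning that $\nu(\xi g)=g^{-1}\nu(\xi)$.

\begin{proposition}\label{prop:torsor}
Let $m=(D,f)\in U_d(k)$ lie over $b\in B^{\rs}(k)$.
Then $\cP_m(k)$ is nonempty, and every $\xi\in\cP_m(k)$ satisfies $\cl(\nu(\xi))=\delta([D-dP_\infty])$.
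\end{proposition}
\begin{proof}
Write $D=\sum n_iP_i$ as a sum of closed points of $C_b^\circ$, with residue fields $k_i$.
By Theorem \ref{thm:thorne}, and because the Kummer map takes norms to corestrictions,
\begin{equation}\label{eq:trace}
[\cT_m]=\sum n_i\cores_{k_i/k}\cl(\iota(P_i))=\delta([D-dP_\infty]).
\end{equation}
Given $\xi\in\cP_m(k)$, send $t\in\cT_m$ to the element $g$ with $\xi g=[t,1]$.
This is an isomorphism of $Z_b$-torsors $\cT_m\simeq\mu^{-1}(\nu(\xi))$, which proves the second assertion.

For the first, let $\gamma\in\Br(U_d)$ be the image of $\cP$ under the boundary map of $1\to\mu_2\to\Sp_8\to G\to1$.
Since $\HH^1(k,\Sp_8)$ is trivial, $\cP_m$ has a $k$-point if and only if $\gamma(m)=0$.
The Brauer group of a smooth variety over $\Q$ is unchanged by removing a closed subset of codimension at least $2$, and it injects into the Brauer group of any dense open subset; moreover $\Br(\A^n_\Q)=\Br(\Q)$ \cite[\S\S3.5, 3.7, 6.1]{CTSk}.
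Hence $\Br(U_d)=\Br(M_{d,\Q})=\Br(\Q)$, and it is enough to show that $\gamma$ vanishes at one rational point.

Take the curve $y^3=x^4+1$, the point $P=(0,1)$ and the divisor $D=dP$.
By \eqref{eq:trace}, the class of $\cT$ at this point is $0$ or $\cl(\iota(P))$, according to the parity of $d$.
Both have trivial image in $\HH^1(\Q,G)$ by \eqref{eq:AIT}.
\end{proof}

\subsection{Embedding the Selmer group}\label{subsec:selmer}

\begin{corollary}\label{cor:selmer}
Let $b\in B^{\rs}(k)$. Every element of $\delta(J_b(k))$ is the class of a vector in $V_b(k)$.
If $k=\Q$, the same holds for every element of $\Sel_2J_b$.
\end{corollary}
\begin{proof}
By Riemann--Roch, a nonzero point of $J_b(k)$ has the form $[D-dP_\infty]$, with $D$ an effective divisor on $C_b^\circ$ of degree $d\in\{1,2,3\}$.
The first claim now follows from Proposition \ref{prop:torsor}.
Consequently the image of a Selmer element under $\HH^1(\Q,Z_b)\to\HH^1(\Q,G)\to\Br(\Q)$ vanishes at every place, and so vanishes.
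The second arrow has trivial kernel, and we conclude by \eqref{eq:AIT}.
\end{proof}

\section{Integral orbit representatives}\label{sec:integral}

\subsection{Integral structures}

Give $G$ its split reductive model over $\Z$, and fix a lattice in $V$.
Let $\mathcal U_d\subset M_d$ be the complement of the closure of $M_{d,\Q}\setminus U_d$. By Lemma \ref{lem:codim}, that closure has codimension at least $2$.
All our objects are of finite presentation. We may therefore fix a multiple $N$ of $6$ such that the action of $G$ on $V$ extends over $\Z[1/N]$, and such that for $d=1,2,3$ the torsor $\cP$ and the equivariant map $\nu$ extend over $\mathcal U_d[1/N]$.

\begin{theorem}\label{thm:integral}
Let $p\nmid N$ be a prime. Every soluble $v\in V^{\rs}(\Q_p)$ with $\pi(v)\in\Z_p^6$ is $G(\Q_p)$-conjugate to an element of $V(\Z_p)$.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:integral}}

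We fix $p\nmid N$ and prove two lemmas. The first moves a divisor away from infinity.

\begin{lemma}\label{lem:infinity}
Let $b\in\Z_p^6$ with $\Delta(b)\neq0$. Every nonzero class in $J_b(\Q_p)/2J_b(\Q_p)$ is represented by $[D_{\Q_p}-dP_\infty]$ for some $d\in\{1,2,3\}$ and $(D,f)\in M_d(\Z_p)$, where $f$ is the equation of $C_b^\circ$.
\end{lemma}
\begin{proof}
Represent the class by $[D'-(\deg D')P_\infty]$, with $D'$ effective on $C_b^\circ$ of degree at most $3$.
Suppose that a point $Q$ of $D'$, with residue field $K$, has a coordinate outside $\cO_K$.
Let $\mathcal C\subset\mathbb P^2_{\cO_K}$ be the model given by \eqref{eq:curve}, with special fibre $\mathcal C_0$.
Then $Q$ and $P_\infty$ reduce to the same smooth point, so $\cO(Q-P_\infty)$ lies in the kernel of $\Pic\mathcal C\to\Pic\mathcal C_0$.
This kernel is a pro-$p$ group: $\Pic\mathcal C$ is the inverse limit of the Picard groups of the thickenings of $\mathcal C_0$, and the kernel of each transition map is a quotient of $\HH^1(\mathcal C_0,\cO)$.
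As $p$ is odd, $[Q-P_\infty]\in2J_b(K)$. Taking the norm to $\Q_p$, we see that $Q$ can be deleted from $D'$.

We may thus assume that $x$ and $y$ are integral over $\Z_p$ in $\cO_{D'}$.
The image of $\Z_p[x,y]\to\cO_{D'}$ is then free of rank $\deg D'$, and we take $D$ to be its spectrum.
\end{proof}

\begin{lemma}\label{lem:purity}
Let $(A,\mathfrak m)$ be a regular local $\Z_p$-algebra of dimension $n\geq2$, and let $I$ be an ideal with $A/I=\Z_p$.
Let $W\subset\Spec A$ be a closed subset of dimension at most $n-2$ that does not contain the point $\eta=\Spec\Q_p$ defined by $I$.
Let $\cP$ be a $G$-torsor on $\Spec A\setminus W$, with an equivariant map $\nu\colon\cP\to V$.
Then $\nu(\xi)\in V(\Z_p)$ for some $\xi\in\cP_\eta(\Q_p)$.
\end{lemma}
\begin{proof}
Suppose that $n>2$. Then $I\not\subset\mathfrak m^2$.
The only primes containing $I$ are $I$ and $\mathfrak m$, so $I$ vanishes on no positive-dimensional component of $W$.
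By prime avoidance, some $h\in I\setminus\mathfrak m^2$ vanishes on none of these components.
The hypotheses then hold for $A/h$, with $n-1$ in place of $n$.

By induction we may assume that $n=2$, so that $W\subset\{\mathfrak m\}$.
A torsor under a reductive group scheme on the punctured spectrum of a two-dimensional regular local ring extends to the whole spectrum \cite[Th\'eor\`eme 6.13]{CTS}.
So $\cP$ extends to $\Spec A$. The map $\nu$ is a section of the vector bundle $\cP\times^GV$, so it extends too, because $A$ is normal.
By Lang's theorem and Hensel's lemma, the restriction of $\cP$ to $\Spec A/I=\Spec\Z_p$ has a section. We take $\xi$ to be its generic point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Put $b=\pi(v)$. Enlarging $N$ once and for all, we may assume that $\sigma$ is defined over $\Z[1/N]$, which settles the case $\cl(v)=0$.
Otherwise, Lemma \ref{lem:infinity} gives $m=(D,f)\in M_d(\Z_p)$ over $b$ with $\cl(v)=\delta([D_{\Q_p}-dP_\infty])$.
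The generic point of $m$ lies in $U_d$.
Apply Lemma \ref{lem:purity} to the local ring of $M_{d,\Z_p}$ at the closed point of $m$, with $W$ the complement of $\mathcal U_d$.
We get $\xi\in\cP_m(\Q_p)$ with $\nu(\xi)\in V(\Z_p)$.
By Proposition \ref{prop:torsor} and \eqref{eq:AIT}, $\nu(\xi)$ is conjugate to $v$.
\end{proof}

\section{Counting}\label{sec:counting}

\subsection{Measures}

Let $\omega_V$ be the top-degree form on $V$ given by our lattice, and let $\omega_B=dp_2\wedge\dots\wedge dp_{12}$.
The form $\mu^*\omega_V$ is $G$-invariant and vanishes nowhere, and the units of $\Q[B]$ are constant.
Hence $\mu^*\omega_V=\omega_G\wedge\omega_B$ for a left-invariant form $\omega_G$ on $G$ over $\Q$, which is also right-invariant.
We use the local and adelic measures defined by these three forms.
Then $V(\bA)/V(\Q)$ has volume $1$, the product $\prod_{p<\infty}\vol G(\Z_p)$ converges to a positive number, and
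\begin{equation}\label{eq:tamagawa}
\vol\bigl(G(\bA)/G(\Q)\bigr)=2,
\end{equation}
since the Tamagawa number of a split semisimple group is the order of its fundamental group \cite{Lan,Ono}.

Let $R$ be $\Q_p$ (with $p\leq\infty$) or $\bA$.
A \define{test function} is a bounded, compactly supported Borel function $\phi\colon V(R)\to\R_{\geq0}$ that is continuous almost everywhere.
Its orbital integral is $O_\phi(v)=\int_{G(R)}\phi(gv)\,dg$.
For $v\in V^{\rs}(\Q_p)$, the orbit map $g\mapsto gv$ pulls back the form $\omega_V/\pi^*\omega_B$ to $\omega_G$, as one checks over $\overline\Q_p$ by conjugating $v$ to $\sigma(\pi(v))$.
Integration along the fibres of $\pi$ therefore gives
\begin{equation}\label{eq:fubini}
\int_{V(\Q_p)}\phi=\int_{B^{\rs}(\Q_p)}\frac{1}{\#J_b[2](\Q_p)}\sum_{v\in G(\Q_p)\backslash V_b(\Q_p)}O_\phi(v)\,db.
\end{equation}

We let $X\in\R_{>0}$ act on $V(\bA)$ by scaling the real component. Our counting result is the following; it is proved in \S\ref{subsec:count}.

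\begin{theorem}\label{thm:count}
For every test function $\phi$ on $V(\bA)$,
\[
\limsup_{X\to\infty}X^{-42}\sum_{v\in G(\Q)\backslash V(\Q)^{\irr}}O_\phi(X^{-1}v)\leq2\int_{V(\bA)}\phi.
\]
\end{theorem}

\subsection{Cutting off the cusp}

Let $\liea^+=\{s_1\geq s_2\geq s_3\geq s_4\geq0\}$, a Weyl chamber for $G$. For $s\in\liea^+$ put
\[
\lambda(s)=\sum_\alpha\alpha(s)^+=8s_1+6s_2+4s_3+2s_4,\qquad\psi(s)=\sum_a(a(s)-1)^+.
\]
Here and below, $\alpha$ runs over the roots of $G$, and $a$ over the $42$ weights of $V$ counted with multiplicity.
The first function will measure the decay of Haar measure in the cusp, and the second the excess of lattice points over volume.

\begin{lemma}\label{lem:weights}
Let $v\in V^{\rs}(\Q)$ and $s\in\liea^+$ satisfy $a(s)\leq1$ for all $a\in\supp v$.
Then $\psi(s)\leq\lambda(s)$.
If equality holds, then the positive numbers among the $a(s)-1$ coincide, with multiplicity, with the positive numbers among the $\alpha(s)$.
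\end{lemma}
\begin{proof}
Grade $\lieh$ by the eigenvalues of $s$, so that $v\in V_{\leq1}$. For real $t\geq0$ consider
\[
\ad v\colon V_{<-t-1}\longrightarrow\lieg_{<-t}.
\]
Every element of the source is nilpotent, whereas every element of $\liez_{\lieh}(v)$ is semisimple. So this map is injective.
The weights of $V$ and of $\lieg$ are symmetric about $0$, and hence
\[
\#\{a\mid a(s)-1>t\}\leq\#\{\alpha\mid\alpha(s)>t\}.
\]
Integrating over $t\geq0$ gives $\psi(s)\leq\lambda(s)$.
In the case of equality, the two right-continuous step functions agree for all $t\geq0$.
\end{proof}

\begin{lemma}\label{lem:strict}
In Lemma \ref{lem:weights}, if $v$ is irreducible and $s\neq0$, then $\psi(s)<\lambda(s)$.
\end{lemma}
\begin{proof}
Suppose that equality holds. By \eqref{eq:weights}, the four largest values $a(s)$ are, in order,
\[
s_1+s_2+s_3+s_4,\quad s_1+s_2+s_3-s_4,\quad s_1+s_2,\quad\max(s_1+s_2-s_3+s_4,\ s_1+s_3).
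\]
The four largest values $\alpha(s)$ are $2s_1$, then $s_1+s_2$, then the two largest of $2s_2$, $s_1+s_3$, $s_1+s_4$.
These four are positive, so each is $1$ less than the corresponding entry of the first list.

The first two comparisons give $\beta_1(s)=\beta_3(s)=1$.
Put $w=s_1-s_2$ and $u=s_2-s_3$, so that $\beta_2(s)=w-1$ and $\beta_4(s)=u$.
The numbers $2s_2$, $s_1+s_3$, $s_1+s_4$ fall short of $s_1+s_2$ by $w$, $u$, $u+1$ respectively.
The third comparison says that the smallest of $w,u,u+1$ is $1$.
The fourth entry of the first list is then $s_1+s_2-1$, and the fourth comparison says that the second smallest is $2$.
There are two possibilities.

If $u=1$ and $w\geq2$, then $\beta_i(s)\geq1$ for all $i$.
Every weight with $a(\check\rho)\geq2$ then has $a(s)\geq2$, and so is not in $\supp v$.
By Lemma \ref{lem:reducible}, $v$ is not irreducible.

If $w=1$ and $u=2$, then $s=\frac12(9,7,3,1)$.
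The three weights $s_1-s_2+s_3+s_4$, $s_1-s_3$ and $s_2-s_4$ take the value $3$, but only the two roots $s_2-s_3$ and $s_3+s_4$ take the value $2$.
This contradicts Lemma \ref{lem:weights}.
\end{proof}

\begin{proposition}\label{prop:cusp}
There exists $\varepsilon>0$ with the following property.
If $v\in V(\Q)^{\irr}$, $\ell>0$ and $s\in\liea^+$ satisfy $a(s)\leq\ell$ for all $a\in\supp v$, then
\[
\sum_a(a(s)-\ell)^+\leq(1-\varepsilon)\lambda(s).
\]
\end{proposition}
\begin{proof}
By scaling $s$ we may assume that $\ell=1$. There are finitely many possible supports, so we may fix $v$.
The allowed $s$ form a polyhedron containing $0$, which is compact by Lemma \ref{lem:stable}.
The function $\psi/\lambda$ vanishes near $0$, so it is continuous on this polyhedron. By Lemma \ref{lem:strict} its maximum is less than $1$.
\end{proof}

\subsection{Counting irreducible orbits}\label{subsec:count}

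\begin{lemma}\label{lem:thin}
In any lattice in $V(\Q)$, the number of regular semisimple $v$ of norm $O(X)$ with $Z_G(v)(\Q)\neq1$ is $o(X^{42})$.
\end{lemma}
\begin{proof}
Thin sets have density zero by the quantitative form of Hilbert's irreducibility theorem \cite[\S3.4]{SeTG}.
The stabilizers form a finite \'etale cover of $V^{\rs}$, so it suffices to show that every section $z$ of this cover is the identity.
We work over $\mathbb C$. Since $G$ is connected, $z(gv)=gz(v)g^{-1}$.
If $\liec$ is a Cartan subspace, then $z$ is constant on the connected set $\liec^{\rs}$.
By Proposition \ref{prop:vinberg}, its value is a Weyl-invariant homomorphism from the root lattice of $E_6$ to $\{\pm1\}$.
Such a homomorphism takes the same value on all roots, and some root is a sum of two others. So it is trivial, and $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $X\geq1$ run through a sequence tending to infinity. For $g\in G(\bA)/G(\Q)$ put
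\[
\Theta_X(g)=X^{-42}\sum_{v\in V(\Q)^{\irr}}\#Z_G(v)(\Q)\,\phi(X^{-1}gv).
\]
Unfolding shows that the quantity to be bounded is $\limsup\int_{G(\bA)/G(\Q)}\Theta_X$.

Fix $g$. The Riemann sums $X^{-42}\sum_{v\in V(\Q)}\phi(X^{-1}gv)$ converge to $\int\phi$.
The vectors that contribute lie in a fixed lattice and have norm $O(X)$.
As $\#Z_G(v)(\Q)\leq64$ on $V^{\rs}(\Q)$, Lemma \ref{lem:thin} gives $\limsup\Theta_X(g)\leq\int\phi$.
The theorem will follow from Fatou's lemma and \eqref{eq:tamagawa}, once we know that $\sup_X\Theta_X$ is integrable.

We use reduction theory \cite{Go} in the following form.
There is a Siegel set that surjects onto $G(\bA)/G(\Q)$, whose elements have the form $\omega e^s$, with $\omega$ in a fixed compact set $\Omega\subset G(\bA)$, $s\in\liea^+$ and $e^s\in S(\R)$.
Under the map to $s$, its Haar measure pushes forward to a constant multiple of $e^{-\lambda(s)}ds$.
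It is therefore enough to prove that
\begin{equation}\label{eq:dominate}
\Theta_X(\omega e^s)\ll e^{(1-\varepsilon)\lambda(s)}
\end{equation}
uniformly for $X\geq1$, $\omega\in\Omega$ and $s\in\liea^+$.

Since $\Omega$ and the support of $\phi$ are compact, there are a basis of $V(\Q)$ consisting of weight vectors and a constant $c>1$ such that every $v$ contributing to $\Theta_X(\omega e^s)$ has coordinates
\[
v_a\in\Z,\qquad|v_a|\leq e^{\ell-a(s)},\qquad\text{where }\ell=\log(cX).
\]
Because the weights sum to zero, the number of such vectors is at most
\[
\prod_a3\max\bigl(1,e^{\ell-a(s)}\bigr)=(3cX)^{42}\exp\Bigl(\sum_a(a(s)-\ell)^+\Bigr).
\]
Each of them has $v_a=0$ whenever $a(s)>\ell$.
If none is irreducible, then $\Theta_X(\omega e^s)=0$. Otherwise Proposition \ref{prop:cusp} applies and gives \eqref{eq:dominate}.
\end{proof}

\subsection{Local conditions}

It remains to construct test functions that detect soluble orbits. Fix $p\leq\infty$ and put $k=\Q_p$.

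\begin{lemma}\label{lem:clopen}
The soluble vectors form an open and closed subset of $V^{\rs}(k)$.
\end{lemma}
\begin{proof}
Push out the $J[2]$-torsor $\mu\colon G\times B^{\rs}\to V^{\rs}$ along $J[2]\subset J$.
The result is a smooth proper morphism $(G\times J)/J[2]\to V^{\rs}$, whose fibre at $v$ has a $k$-point exactly when $v$ is soluble.
On $k$-points, a smooth proper morphism has open and closed image.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\Sigma\subset B(k)$ be a bounded Borel set whose boundary has measure zero.
There is a test function $\phi$ on $V(k)$ such that $O_\phi(v)=1$ for every soluble $v$ with $\pi(v)\in\Sigma$, and
\[
\int_{V(k)}\phi=|2|_p^{-3}\vol(\Sigma).
\]
\end{proposition}
\begin{proof}
Let $Y$ be the set of soluble $v$ with $\pi(v)\in\Sigma$.
The Cartan subspaces form a homogeneous space for $G$, so those defined over the local field $k$ fall into finitely many $G(k)$-orbits \cite[III.4.4]{SeGC}.
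For each of them the map $\liec(k)\to B(k)$ is proper, because $\liec\to B$ is finite.
Hence some compact set $K\subset V(k)$ meets every orbit in $Y$.

Choose a compact neighbourhood $K'$ of $1$ in $G(k)$, and a continuous compactly supported function $f\geq0$ on $V(k)$ that equals $1$ on $K'K$.
Then $O_f\geq\vol(K')$ on $Y$.
The action of $G$ on $V^{\rs}$ is proper, since $G\times V^{\rs}\to V^{\rs}\times_BV^{\rs}$ is a $J[2]$-torsor. So $O_f$ is finite and continuous on $V^{\rs}(k)$.
Define $\phi=f/O_f$ on $Y$ and $\phi=0$ elsewhere.
By Lemma \ref{lem:clopen}, $\phi$ is continuous outside the null set $\{\Delta=0\}\cup\pi^{-1}(\partial\Sigma)$.
It is thus a test function, and $O_\phi$ is the indicator function of $Y$.

By \eqref{eq:fubini}, \eqref{eq:AIT} and Corollary \ref{cor:selmer},
\[
\int_{V(k)}\phi=\int_{\Sigma\cap B^{\rs}(k)}\frac{\#(J_b(k)/2J_b(k))}{\#J_b[2](k)}\,db.
\]
The ratio does not change when $J_b(k)$ is replaced by a subgroup of finite index.
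There is such a subgroup isomorphic to $\Z_p^3$, or to $(\R/\Z)^3$ if $p=\infty$. So the ratio equals $|2|_p^{-3}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first describe $\cF$ by local conditions $\Sigma_p\subset B(\Q_p)$.
A set defined by finitely many congruence conditions is a finite disjoint union of residue classes, and it suffices to treat one class.
In that case we let $\Sigma_p$ be the closure of the class in $\Z_p^6$, and put $\Sigma_\infty=\{\height<1\}$.
If $\cF=\sE_{\min}$, we put $\Sigma_p=\Z_p^6\setminus\prod_ip^i\Z_p$, and let $\Sigma_\infty$ be the subset of $\{\height<1\}$ satisfying \eqref{eq:sign}.

Write $\cF_X=\{b\in\cF\mid\height(b)<X^{72}\}$. The degrees of the $p_i$ sum to $42$, so
\begin{equation}\label{eq:curves}
\lim_{X\to\infty}X^{-42}\,\#\cF_X=\prod_{p\leq\infty}\vol(\Sigma_p)>0.
\end{equation}
Indeed, this is clear when only finitely many primes impose a condition.
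For $\sE_{\min}$, the condition at $p$ removes $O((X/p)^{42})$ nonzero points, and none if $p\geq X$; these bounds are summable over $p$.

Fix an integer $n\geq N$.
For $p\leq n$ and for $p=\infty$, let $\phi_p$ be the test function attached to $\Sigma_p$ by Proposition \ref{prop:local}.
For primes $p>n$, let $\phi_p$ be the indicator function of $V(\Z_p)$ divided by $\vol G(\Z_p)$.
Then $\phi=\prod_{p\leq\infty}\phi_p$ is a test function on $V(\bA)$.

Let $b\in\cF_X$. By Corollary \ref{cor:selmer}, the nonzero elements of $\Sel_2J_b$ give distinct irreducible orbits in $V_b(\Q)$ that are soluble at every place.
Let $v$ lie in one of them.
For $p\leq n$ we have $O_{\phi_p}(v)=1$.
For primes $p>n$ we have $O_{\phi_p}(v)\geq1$, by Theorem \ref{thm:integral}.
The ray $\R_{>0}v$ is connected, so $X^{-1}v$ is soluble over $\R$ by Lemma \ref{lem:clopen}, and hence $O_{\phi_\infty}(X^{-1}v)=1$.
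It follows that $O_\phi(X^{-1}v)\geq1$.

Theorem \ref{thm:count} now gives
\[
\limsup_{X\to\infty}X^{-42}\sum_{b\in\cF_X}(\#\Sel_2J_b-1)\leq2\int_{V(\bA)}\phi
=2\vol(\Sigma_\infty)\prod_{p\leq n}\vol(\Sigma_p)\prod_{n<p<\infty}\frac1{\vol G(\Z_p)},
\]
where we have used $|2|_2\,|2|_\infty=1$.
As $n\to\infty$, the right-hand side tends to $2\prod_{p\leq\infty}\vol(\Sigma_p)$.
Dividing by \eqref{eq:curves}, we find that the upper limit of the average of $\#\Sel_2J_b-1$ is at most $2$.
This proves Theorem \ref{thm:main}.\qed

\end{document}
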